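\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof of the DNF Approximation Theorem for Biased Boolean Functions of Small Total Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The total influence $I(f)$ of a Boolean function $f:\{0,1\}^n\to\{0,1\}$ with $\E[f]=\mu$ is at least $2\mu\log(1/\mu)$, with equality for sub-cubes. Keller and Lifshitz proved that if $I(f)\le 2\mu(\log(1/\mu)+M)$, then $f$ can be $\epsilon\mu$-approximated by a DNF of size $2^{2^{O(M/\epsilon)}}$. Their proof relies on the KKL theorem, on combinatorial shifting, and on a stability theorem of Ellis.

We give a short, self-contained proof that needs none of these and yields the explicit size $2^{2^{30M/\epsilon}}$. It rests on one entropy inequality, proved by induction on $n$. The same inequality shows that $f$ can be $\epsilon\mu$-approximated by a function of at most $2\log(1/\mu)\cdot 2^{15M/\epsilon}$ coordinates, which confirms a conjecture of Keller and Lifshitz up to the constant in the exponent.
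\end{abstract}

\section{Introduction}

\subsection{Background}

For $f:\{0,1\}^n\to\{0,1\}$ and a uniformly random $x\in\{0,1\}^n$, write
\[
I_k(f)=\Pr[f(x)\ne f(x\oplus e_k)],\qquad I(f)=\sum_{k=1}^n I_k(f),
\]
where $x\oplus e_k$ differs from $x$ exactly in coordinate $k$. These are the \emph{influence} of coordinate $k$ and the \emph{total influence} of $f$. We say that $g$ \emph{$\eta$-approximates} $f$ if $\Pr[f(x)\neq g(x)]\le\eta$. Logarithms are to base $2$.

The total influence is a normalized count of the edges that leave the set $f^{-1}(1)$, and so it obeys the edge isoperimetric inequality~\cite{Bernstein,Harper,Hart,Lindsey}.

\begin{thm}[Harper, Bernstein, Lindsey, Hart]\label{thm:iso}
Every Boolean function $f$ with $\E[f]=\mu>0$ satisfies $I(f)\ge 2\mu\log(1/\mu)$.
\end{thm}

Sub-cubes attain equality, and it is natural to ask which functions come close. For balanced functions, the answer is given by Friedgut's Junta theorem~\cite{Friedgut}.

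\begin{thm}[Friedgut]\label{thm:Friedgut}
If $\E[f]=1/2$ and $I(f)\le M$, then for every $\epsilon>0$ some Boolean function of $2^{O(M/\epsilon)}$ coordinates $\epsilon$-approximates $f$.
\end{thm}

For arbitrary $\mu$, Ellis~\cite{Ellis} showed that a function whose total influence exceeds $2\mu\log(1/\mu)$ by a small multiple of $\mu$ is close to one sub-cube. Ellis, Keller and Lifshitz~\cite{EKL} proved a stability theorem for the exact form of the isoperimetric inequality. A different line of work treats bounded total influence with respect to a $p$-biased measure; see~\cite{FM,LM} for the recent solution of Friedgut's DNF conjecture in that setting. Here the measure is always uniform.

\subsection{The structure of low-influence biased functions}

When $\mu$ is small, the meaningful error is $\epsilon\mu$, and Juntas of bounded size cannot approximate even a sub-cube. Kahn and Kalai~\cite{KK} proposed approximating by DNFs, that is, by unions of sub-cubes.

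Keller and Lifshitz~\cite{KL} proved that the condition $I(f)\le 2\mu(\log(1/\mu)+M)$ guarantees an $\epsilon\mu$-approximation by $2^{2^{O(M/\epsilon)}}$ sub-cubes. Independently, Keevash and Long~\cite{KeLo} obtained the bound $2^{2^{O((M/\epsilon)^2)}}$. To our knowledge, these are the only earlier proofs. Both first find a coordinate of large influence. In~\cite{KL} this is done by shifting the function repeatedly until the KKL theorem~\cite{KKL} applies. In~\cite{KeLo} it is done with inequalities of Talagrand and Polyanskiy and with Ellis's theorem. Both proofs then run an induction that divides the permitted error between two halves of the cube, and both use Ellis's theorem to handle a base case.

\subsection{Our results}

We give an elementary proof of the theorem of Keller and Lifshitz~\cite[Theorem~1.6]{KL}, in the following explicit form.

\begin{thm}\label{thm:main}
Let $M,\epsilon>0$, and let $f:\{0,1\}^n\to\{0,1\}$ satisfy $\E[f]=\mu>0$ and $I(f)\le 2\mu(\log(1/\mu)+M)$. Then $f$ can be $\epsilon\mu$-approximated by a DNF of size at most $2^{2^{30M/\epsilon}}$ and width at most $\log(1/\mu)+2^{30M/\epsilon}$, whose terms define pairwise disjoint sub-cubes.
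\end{thm}

\noindent\textbf{Sharpness of the result.} An example based on the dual tribes function~\cite[Section~5]{KL} shows that the dependence on $M$ cannot be improved, apart from the constant $30$.

\medskip\noindent\textbf{Approximation by a Junta.} Under the same hypothesis, Keller and Lifshitz conjectured that $f$ can be $\epsilon\mu$-approximated by a function of $O(\log(1/\mu)\cdot2^{M/\epsilon})$ coordinates~\cite[Conjecture~6.1]{KL}. Our method gives this with a larger constant in the exponent.

\begin{thm}\label{thm:junta}
Under the hypotheses of Theorem~\ref{thm:main}, $f$ can be $\epsilon\mu$-approximated by a Boolean function of at most $2\log(1/\mu)\cdot 2^{15M/\epsilon}$ coordinates.
\end{thm}

\noindent\textbf{Our techniques.} Define the \emph{excess} of a Boolean function $f$ with $\E[f]=\mu>0$ by
\[
M(f)=\frac{I(f)}{2\mu}-\log\frac1\mu ,
\]
so that the hypothesis of Theorem~\ref{thm:main} reads $M(f)\le M$. Like the earlier proofs, ours needs an influential coordinate. The following is an explicit version of~\cite[Lemma~1.7]{KL}.

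\begin{lem}\label{lem:inf}
Let $\theta>0$, and let $f$ be a Boolean function with $\E[f]=\mu>0$. If $I_i(f)\le\theta\mu$ for all $i$, then
\[
(1-\mu)\log(1/\theta)\le 6M(f).
\]
\end{lem}

There are two simplifications. First, we obtain Lemma~\ref{lem:inf} from an entropy inequality (Lemma~\ref{lem:entropy}), which has a direct inductive proof valid for all $\mu$. Second, we deduce Theorem~\ref{thm:main} by a greedy partition of the cube and one use of Markov's inequality, so the error never has to be divided between restrictions. The only tools are the orthogonality of martingale differences, the chain rule for entropy, and the bound $h(p)\ge4p(1-p)$ on the binary entropy function. In particular, we use neither hypercontractivity nor a logarithmic Sobolev inequality.

\medskip\noindent\textbf{Relation to earlier work.} Studying influences through martingale differences and entropy is an idea of Falik and Samorodnitsky~\cite{FS} and of Rossignol~\cite{Rossignol}, who used it to prove the KKL theorem. Falik and Samorodnitsky also derived Theorem~\ref{thm:Friedgut} in this way, and gave a proof of their main inequality by induction on the dimension. That inequality loses a constant factor on small sub-cubes, so it does not detect a bounded excess when $\mu\to0$. The new feature of Lemma~\ref{lem:entropy} is that it involves the excess in place of the total influence, and holds with equality for sub-cubes.

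Splitting along an influential coordinate and tracking the excess is the strategy of~\cite{KeLo,KL}, and estimates like Lemma~\ref{lem:split} appear in~\cite{Ellis,KL}. Entropy is also used in~\cite{KeLo}, to control sections of $f^{-1}(1)$. Finally, $M(f)$ equals the dual total correlation of a uniform point of $f^{-1}(1)$, and Section~\ref{sec:proof} is similar in spirit to Austin's decrement arguments for that quantity~\cite{Austin}. No result of these papers is used in our proofs.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and outlines the argument. Sections~\ref{sec:lemmas} and~\ref{sec:proof} contain the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:junta} is proved in Section~\ref{sec:junta}, and Section~\ref{sec:open} lists two questions.

\section{Notations and Proof Overview}\label{sec:prelim}

\subsection{Notations}

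We identify a DNF with the union of the sub-cubes defined by its terms. Its \emph{size} is the number of these sub-cubes, and its \emph{width} is their largest co-dimension. The empty DNF is the zero function.

Let $\varphi(t)=t\log(1/t)$, with $\varphi(0)=0$, and let $h(p)=\varphi(p)+\varphi(1-p)$. The entropy of a probability vector $q$ is $H(q)=\sum_j\varphi(q_j)$, and we use the usual notation $H(Z)$ and $H(Z\mid\xi)$ for random variables. We need the standard bound
\begin{equation}\label{eq:h}
h\Big(\frac{1+t}{2}\Big)\ge 1-t^2\qquad(|t|\le1).
\end{equation}
It holds because $1-h(\frac{1+t}2)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)\ln2}$, and the coefficients are positive and sum to $1$ (put $t=1$).

\medskip\noindent\textbf{Martingale differences.} For $g:\{0,1\}^n\to\mathbb R$, write $\|g\|^2=\E[g^2]$ and $E_jg=\E[g\mid x_1,\dots,x_j]$. Put $D_0g=\E[g]$, and $D_jg=E_jg-E_{j-1}g$ for $1\le j\le n$. The functions $D_jg$ are orthogonal and sum to $g$, so
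\begin{equation}\label{eq:orth}
\sum_{j=0}^n\|D_jg\|^2=\|g\|^2 .
\end{equation}
Hence, for a Boolean function $f$ with $\E[f]=\mu>0$, the numbers
\[
q_j=\|D_jf\|^2/\mu\qquad(0\le j\le n)
\]
form a probability vector, which we denote by $q(f)$. For $j\ge1$, the function $D_jf$ is obtained by applying $E_j$ to $\frac12(f(x)-f(x\oplus e_j))$, and $E_j$ does not increase norms. Thus
\begin{equation}\label{eq:q}
q_0=\mu,\qquad q_j\le \frac{I_j(f)}{4\mu}\quad(1\le j\le n).
\end{equation}

\noindent\textbf{Restrictions.} For $a\in\{0,1\}$, let $f_a(x_2,\dots,x_n)=f(a,x_2,\dots,x_n)$ and $\mu_a=\E[f_a]$. Set
\[
p_a=\frac{\mu_a}{2\mu},\qquad \delta=|p_1-p_0|,\qquad b=\frac{I_1(f)}{2\mu},\qquad \Delta=h(p_1)+b-1 .
\]
Thus $p_a=\Pr[x_1=a\mid f(x)=1]$. If $f_a\equiv0$, then $p_a=0$, and all terms with weight $p_a$ are omitted.

\subsection{Proof overview}

Fixing the first coordinate lowers the average excess by exactly $\Delta$, and $\Delta\ge b(1-b)$. We use this decrease twice.
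\begin{itemize}
\item \textbf{It bounds the entropy of $q(f)$.} Induction on $n$ gives $H(q(f))\le2(1-\mu)+6M(f)$. If all influences are small, then by~\eqref{eq:q} the mass $1-\mu$ of $q_1,\dots,q_n$ is spread thinly and carries large entropy. So either $M(f)$ is large or $\mu$ is close to $1$.
\item \textbf{It bounds the entropy of a partition.} We split the cube along influential coordinates for as long as possible. Each split adds entropy to the partition, but at most a fixed multiple of the excess that it removes. So in the end a few parts contain most of $f^{-1}(1)$. By the first item, $f$ is close to $1$ on a typical part.
\end{itemize}

\section{The Central Lemmas}\label{sec:lemmas}

\subsection{The effect of a restriction on the excess}

\begin{lem}\label{lem:split}
Let $n\ge1$, and let $f:\{0,1\}^n\to\{0,1\}$ be nonzero. Then $0\le\delta\le b\le1$,
\[
M(f)=p_0M(f_0)+p_1M(f_1)+\Delta,\qquad\text{and}\qquad \Delta\ge\max\{b(1-b),\ \delta(1-\delta)\}.
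\]
\end{lem}

\begin{proof}
Dividing the identity $I(f)=\frac12(I(f_0)+I(f_1))+I_1(f)$ by $2\mu$, and using $\mu_a=2\mu p_a$, we get
\[
\frac{I(f)}{2\mu}=\sum_a p_a\Big(M(f_a)+\log\frac1{\mu_a}\Big)+b=\sum_a p_aM(f_a)+\log\frac1\mu+h(p_1)-1+b .
\]
This is the formula for $M(f)$. Since $I_1(f)=\E|f_1-f_0|$ lies between $|\mu_1-\mu_0|$ and $\mu_0+\mu_1$, we have $\delta\le b\le1$. By~\eqref{eq:h}, $\Delta\ge b-\delta^2$, which is at least both $b-b^2$ and $\delta-\delta^2$.
\end{proof}

In particular $\Delta\ge0$, so induction on $n$ gives $M(f)\ge0$. This is the classical proof of Theorem~\ref{thm:iso}.

\subsection{A small excess forces an influential coordinate}

\begin{lem}\label{lem:entropy}
Every $f:\{0,1\}^n\to\{0,1\}$ with $\E[f]=\mu>0$ satisfies
\[
H(q(f))\le 2(1-\mu)+6M(f).
\]
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ we have $f\equiv1$, and both sides vanish.

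Let $n\ge1$. The differences of $f_0$ and $f_1$ are indexed by $J=\{0,2,3,\dots,n\}$. For $j\in J$, write $u_j=\|D_jf_0\|$ and $v_j=\|D_jf_1\|$. Let $(\xi,Z)$ be the random element of $\{0,1\}\times J$ with
\[
\Pr[\xi=0,\,Z=j]=\frac{u_j^2}{2\mu},\qquad \Pr[\xi=1,\,Z=j]=\frac{v_j^2}{2\mu}.
\]
By~\eqref{eq:orth}, $\Pr[\xi=a]=p_a$, and given $\xi=a$ the law of $Z$ is $q(f_a)$.

For $j\ge2$, the restriction of $D_jf$ to $x_1=a$ is $D_jf_a$, so $\Pr[Z=j]=q_j$. Since $\mu_0$ and $\mu_1$ are the two numbers $\mu(1\pm\delta)$, we also have
\begin{equation}\label{eq:merge}
q_0=\mu,\qquad q_1=\mu\delta^2,\qquad \Pr[Z=0]=p_0\mu_0+p_1\mu_1=\mu(1+\delta^2).
\end{equation}
So the law of $Z$ is $q(f)$ with its first two entries merged. We pass from $H(Z\mid\xi)$ to $H(Z)$, and then to $H(q(f))$.

\medskip\noindent\emph{Step 1: the restrictions.} The induction hypothesis, \eqref{eq:merge} and Lemma~\ref{lem:split} give
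\begin{equation}\label{eq:step1}
H(Z\mid\xi)\le\sum_ap_a\big(2(1-\mu_a)+6M(f_a)\big)=2(1-\mu)-2\mu\delta^2+6M(f)-6\Delta .
\end{equation}

\noindent\emph{Step 2: removing the conditioning.} Apply~\eqref{eq:h} to the law of $\xi$ given $Z=j$, for each $j$ of positive probability. This gives
\[
1-H(\xi\mid Z)\le\sum_j\frac{u_j^2+v_j^2}{2\mu}\left(\frac{u_j^2-v_j^2}{u_j^2+v_j^2}\right)^2
\le\frac1\mu\sum_j(u_j-v_j)^2\le\frac{\|f_0-f_1\|^2}{\mu}=2b .
\]
The second inequality uses $(u_j+v_j)^2\le2(u_j^2+v_j^2)$, and the third uses $|u_j-v_j|\le\|D_j(f_0-f_1)\|$ and~\eqref{eq:orth}. Hence $H(\xi\mid Z)\ge\max\{0,1-2b\}$. Also $H(\xi)=h(p_1)=\Delta+1-b$. By the chain rule, the bound $\min\{1-b,b\}\le2b(1-b)$, and Lemma~\ref{lem:split},
\begin{equation}\label{eq:step2}
H(Z)-H(Z\mid\xi)=H(\xi)-H(\xi\mid Z)\le\Delta+\min\{1-b,\,b\}\le3\Delta .
\end{equation}

\noindent\emph{Step 3: separating the first two entries.} By~\eqref{eq:merge},
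\[
H(q(f))-H(Z)=\varphi(\mu)+\varphi(\mu\delta^2)-\varphi(\mu(1+\delta^2))=\mu(1+\delta^2)\log(1+\delta^2)+\mu\varphi(\delta^2).
\]
By convexity, $(1+t)\log(1+t)\le2t$ on $[0,1]$. Since $\delta\ln(1/\delta)\le1-\delta$, Lemma~\ref{lem:split} gives $\varphi(\delta^2)\le\frac2{\ln2}\,\delta(1-\delta)\le3\Delta$. As $\mu\le1$, we obtain
\begin{equation}\label{eq:step3}
H(q(f))-H(Z)\le2\mu\delta^2+3\Delta .
\end{equation}
The sum of~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} is the required inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
By~\eqref{eq:q}, the numbers $q_1,\dots,q_n$ are at most $\theta/4$ and sum to $1-\mu$. Therefore $H(q(f))\ge(1-\mu)(2+\log(1/\theta))$. Now apply Lemma~\ref{lem:entropy}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\theta=2^{-24M/\epsilon},\qquad s=2^{6M/(\theta\epsilon)},
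\]
and note that $\log s=(6M/\epsilon)\,2^{24M/\epsilon}\le2^{30M/\epsilon}$. For a sub-cube $L$, let $f_L$ be the restriction of $f$ to $L$, viewed as a function of the free coordinates of $L$. Write $\mu_L=\E[f_L]$ and $\nu_L=\Pr[x\in L\mid f(x)=1]$.

\medskip\noindent\emph{The partition.} We maintain a family $\cL$ of disjoint sub-cubes covering $f^{-1}(1)$, starting with the whole cube. As long as some $L\in\cL$ has a free coordinate $i$ with $I_i(f_L)>\theta\mu_L$, replace $L$ by its two halves along $i$, and discard a half if $f$ vanishes on it. Each split raises the co-dimension, so the process stops. We claim that the quantity
\[
\Phi=\sum_{L\in\cL}\nu_L\Big(M(f_L)+\frac\theta3\log\frac1{\nu_L}\Big)
\]
never increases. Indeed, apply Lemma~\ref{lem:split} to $f_L$, with $i$ as the first coordinate. The halves have weights $p_0\nu_L$ and $p_1\nu_L$, so $\Phi$ changes by $\nu_L\big(\frac\theta3h(p_1)-\Delta\big)$. This is at most $0$, because $b>\theta/2$ and $\theta\le1$ give
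\[
h(p_1)=\Delta+(1-b)\le\Delta+\Delta/b\le3\Delta/\theta .
\]
Initially $\Phi=M(f)\le M$. All terms of $\Phi$ are nonnegative, so the final family satisfies
\begin{equation}\label{eq:final}
\sum_L\nu_LM(f_L)\le M,\qquad\sum_L\nu_L\log\frac1{\nu_L}\le\frac{3M}\theta .
\end{equation}
Lemma~\ref{lem:inf} applies to $f_L$ for every $L$ in the final family. Using it with the first bound in~\eqref{eq:final}, and Markov's inequality with the second, we get
\begin{equation}\label{eq:errors}
\sum_L\nu_L(1-\mu_L)\le\frac{6M}{\log(1/\theta)}=\frac\epsilon4,\qquad
\sum_{L:\,\nu_L<1/s}\nu_L\le\frac{3M}{\theta\log s}=\frac\epsilon2 .
\end{equation}

\noindent\emph{The DNF.} Let $g$ be the indicator of the union of those $L\in\cL$ for which $\mu_L\ge1/2$ and $\nu_L\ge1/s$. There are at most $s$ such sub-cubes. Each has measure at least $\mu\nu_L\ge\mu/s$, and hence co-dimension at most $\log(1/\mu)+\log s$. So the size and the width are as claimed.

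Both $f$ and $g$ vanish outside the members of $\cL$. If $L$ is selected, it contributes $\mu\nu_L(1-\mu_L)/\mu_L\le2\mu\nu_L(1-\mu_L)$ to $\Pr[f\ne g]$. If $L$ is not selected, it contributes $\mu\nu_L$, and then either $1<2(1-\mu_L)$ or $\nu_L<1/s$. By~\eqref{eq:errors},
\[
\Pr[f\ne g]\le2\mu\sum_L\nu_L(1-\mu_L)+\mu\sum_{L:\,\nu_L<1/s}\nu_L\le\epsilon\mu .\qedhere
\]
\end{proof}

\section{Approximation by a Junta}\label{sec:junta}

This section is not needed for Theorem~\ref{thm:main}. We follow the derivation of Friedgut's theorem in~\cite{FS}, with Lemma~\ref{lem:entropy} in place of the logarithmic Sobolev inequality.

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
A constant function approximates $f$ with error $\min\{\mu,1-\mu\}\le2\mu(1-\mu)$, so we may assume that $\epsilon<2(1-\mu)\le2\log(1/\mu)$. Let $\theta=2^{-12M/\epsilon}$, and order the coordinates so that those with $I_j(f)>\theta\mu$ are $1,\dots,k$. Then
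\[
k\le\frac{I(f)}{\theta\mu}\le\frac{2(\log(1/\mu)+M)}\theta\le\frac{2\log(1/\mu)\,(1+2M/\epsilon)}{\theta}\le2\log(1/\mu)\cdot2^{15M/\epsilon}.
\]

Put $Q_j=q_0+\dots+q_j=\|E_jf\|^2/\mu$ and $r=1-Q_k$. Since $f\ge0$, we have $|D_jf|\le E_{j-1}f$ pointwise for $j\ge1$. Hence $q_j\le Q_{j-1}$, that is, $q_j/Q_j\le1/2$. By concavity, $h(t)\ge2t$ on $[0,1/2]$, and so
\[
\varphi(Q_{j-1})+\varphi(q_j)-\varphi(Q_j)=Q_j\,h(q_j/Q_j)\ge2q_j .
\]
Summing over $1\le j\le k$ and using $\varphi(Q_k)\ge0$ gives $\sum_{j=0}^k\varphi(q_j)\ge2(1-r-\mu)$. For $j>k$ we have $q_j\le\theta/4$ by~\eqref{eq:q}, so $\sum_{j>k}\varphi(q_j)\ge r(2+\log(1/\theta))$. Adding these bounds and applying Lemma~\ref{lem:entropy}, we find $r\log(1/\theta)\le6M$. Thus $r\le\epsilon/2$.

Let $g$ be the indicator of $\{E_kf\ge1/2\}$, which depends only on $x_1,\dots,x_k$. Then
\[
\Pr[f\ne g]=\E\min\{E_kf,\,1-E_kf\}\le2\big(\mu-\|E_kf\|^2\big)=2\mu r\le\epsilon\mu .\qedhere
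\]
\end{proof}

\section{Open Problems}\label{sec:open}

\noindent\textbf{The constants.} We have not optimized the constant $6$ in Lemma~\ref{lem:entropy}, and we do not know its best value. We also do not know whether Theorem~\ref{thm:junta} holds with $O(\log(1/\mu)\cdot2^{M/\epsilon})$ coordinates, exactly as written in~\cite{KL}.

\medskip\noindent\textbf{Biased measures.} Keller and Lifshitz asked for a structure theorem in which both $\E[f]$ and the bias $p$ of the underlying measure may be very small. The vector $q(f)$ can be defined for any product measure. Is there a useful analogue of Lemma~\ref{lem:entropy} in that setting?

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, Measure concentration and the weak Pinsker property, \emph{Publ. Math. IH\'ES} 128 (2018), 1--119.

\bibitem{Bernstein} A. J. Bernstein, Maximally connected arrays on the $n$-cube, \emph{SIAM J. Appl. Math.} 15 (1967), 1485--1489.

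\bibitem{Ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, \emph{Combin. Probab. Comput.} 20 (2011), 363--380.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, \emph{Discrete Analysis} (2018); arXiv:1612.06680.

\bibitem{FS} D. Falik and A. Samorodnitsky, Edge-isoperimetric inequalities and influences, \emph{Combin. Probab. Comput.} 16 (2007), 693--712.

\bibitem{FM} Y. Filmus and D. Minzer (communicators), On the proof of Friedgut's DNF conjecture, arXiv:2611.40054, 2026.

\bibitem{Friedgut} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.

\bibitem{Harper} L. H. Harper, Optimal assignments of numbers to vertices, \emph{SIAM J. Appl. Math.} 12 (1964), 131--135.

\bibitem{Hart} S. Hart, A note on the edges of the $n$-cube, \emph{Discrete Math.} 14 (1976), 157--163.

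\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, \emph{Combin. Probab. Comput.} 16 (2007), 495--502.

\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{KeLo} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, \emph{J. Combin. Theory Ser. A} 155 (2018), 360--375.

\bibitem{KL} N. Keller and N. Lifshitz, Approximation of biased Boolean functions of small total influence by DNF's, \emph{Bull. London Math. Soc.} 50 (2018). Statement numbers refer to arXiv:1703.10116.

\bibitem{Lindsey} J. H. Lindsey, Assignment of numbers to vertices, \emph{Amer. Math. Monthly} 71 (1964), 508--516.

\bibitem{LM} C. Liu and B. Meng, Bounded relative boundary implies narrow DNF approximation, arXiv:2609.00240, 2026.

\bibitem{Rossignol} R. Rossignol, Threshold for monotone symmetric properties through a logarithmic Sobolev inequality, \emph{Ann. Probab.} 34 (2006), 1707--1725.

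\end{thebibliography}

\end{document}
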